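# Deterministic Strategyproof Mechanisms for Packing with Local Conflicts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study packing problems without money in which each agent owns any number of weighted items and may withhold some of them. For unit interval scheduling and $b$-matching, previous authors have obtained a constant approximation ratio with a randomized mechanism that is truthful in expectation. We show that randomization is unnecessary when the conflicts among items are local. For any independence system in which a feasible set contains at most $\beta$ items within two conflict steps of any item, we give a deterministic strategyproof mechanism with ratio $4\beta^3$. This yields constant ratios for unit disk packing and for $b$-matching and set packing of bounded degree. For unit interval scheduling, we give a polynomial-time deterministic strategyproof mechanism with ratio $9$. These ratios do not depend on the number of agents or on the weights. We do not settle the case of matchings in graphs of unbounded degree, and we prove that mechanisms of our type cannot achieve a constant ratio there.

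## 1 Introduction

Procaccia and Tennenholtz [8] proposed using approximation to obtain strategyproofness when payments are not allowed. Dughmi and Ghosh [4] applied this approach to assignment problems, and Chen, Gravin, and Lu [3] extended their model to the *generalized packing problem* (GPP). This paper concerns deterministic mechanisms for GPP.

In GPP, a set of weighted items is divided among $n$ agents. Each agent reports some of its items, and a mechanism selects a feasible set of reported items. The utility of an agent is the total weight of its selected items. A mechanism is *strategyproof* if no agent can gain by withholding items. It has *ratio* $\alpha$ if the weight of its output is always at least $1/\alpha$ times the maximum weight of a feasible set of reported items.

Deterministic mechanisms are known in several special cases.

- Serving only the agent whose own items admit the heaviest feasible set is strategyproof and has ratio $n$.
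- If the feasible sets form a matroid, the greedy algorithm is strategyproof and optimal [3].
- If each agent may have only one item selected, the greedy algorithm is strategyproof and has ratio $3$ for matchings [3]. Fotakis, Krysta, and Ventre [6] study a related model of combinatorial auctions.
- For a knapsack constraint, Cembrano, Klimm, and Knaack [1] give a deterministic mechanism with ratio $3$, following the work of Feigenbaum and Johnson [5] on restricted cases.

When conflicts are pairwise and an agent may have many items selected, the greedy algorithm is no longer strategyproof [3]. A heavy item of one agent can displace an item of a second agent, whose next choice then blocks a light item of the first. For matchings with $m$ edges, Chen, Gravin, and Lu obtain ratio $O(\log m)$ with a randomized mechanism that is truthful in expectation. They also give a lower bound of $2$ for deterministic mechanisms.

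The closest earlier work is that of Cembrano, Klimm, Knaack, and Merino [2]. They obtain ratio $6.018$ for 2-exchange systems, a class that includes $b$-matchings and unit interval scheduling. Their mechanism groups the items by rounded weight and by owner, and computes a lexicographically optimal set. It then discards selected items at random so that each agent's expected utility is monotone in its report. Randomization is used to cancel small differences in weight, and the deterministic mechanisms of [2] are for unit weights. To our knowledge, no deterministic mechanism with a constant ratio was known for either of these weighted problems, even when the conflict graph is a path.

This paper gives such mechanisms for every system whose conflicts are local. Like [2], we group items by rounded weight and by owner. Appendix A shows that running the greedy algorithm on these groups is not strategyproof. We instead decide which items to *offer* to each agent, by a rule under which no item's status depends on its owner's other items. Each agent then receives the best feasible subset of its offers.

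The principle that an agent should choose from a menu that it cannot affect is standard. The difficulty is to make all of the menus compatible without losing too much weight. Our rule lets an item block its neighbors even when that item is not selected, and we bound the loss by showing that the weights increase geometrically along any chain of blocked items. The locality parameter in our analysis is the one used for growth-bounded graphs in distributed computing [7].

Our results leave part of the deterministic question open. The ratio that we prove for matchings depends on the maximum degree $\Delta$, so we do not derandomize the result of [2] for all 2-exchange systems. Our constants are also larger than theirs.

Section 2 defines offer rules and shows that they induce strategyproof mechanisms. Section 3 presents the leveled offer rule and its structural properties. Section 4 contains our first main result, a mechanism with ratio $4\beta^3$ for systems of locality $\beta$. Section 5 contains our second main result, a mechanism with ratio $9$ for unit interval scheduling.

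## 2 Offer Rules

This section reduces the design of a strategyproof mechanism to the design of an offer rule. Section 2.1 describes the graph that records conflicts, and Section 2.2 gives the reduction. We first fix some notation.

Let $U$ be a finite set of *items*, partitioned into sets $U_1,\dots,U_n$. Agent $i$ *owns* the items of $U_i$. Each item $e$ has a weight $w(e)>0$, and $w(X)$ denotes the total weight of a set $X$. Certain subsets of $U$ are *feasible*, and every subset of a feasible set is feasible. We assume that the empty set and all singletons are feasible, since an infeasible singleton can be ignored. A *circuit* is a minimal infeasible set.

A *report* is a set $R\subseteq U$. We write $R_i$ for $R\cap U_i$, and $\mathit{opt}(R)$ for the maximum weight of a feasible subset of $R$. A report $R'$ is an *$i$-reduction* of $R$ if $R'\subseteq R$ and $R\setminus R'\subseteq U_i$.

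A *mechanism* $M$ maps each report $R$ to a feasible set $M(R)\subseteq R$. It is *strategyproof* if
$$w(M(R)\cap U_i)\ \ge\ w(M(R')\cap U_i)$$
whenever $R'$ is an $i$-reduction of $R$. Our mechanisms use no information about unreported items.

### 2.1 Interference Graphs

An *interference graph* is a graph $H$ on $U$ in which every circuit induces a connected subgraph. In each of our applications, two items are adjacent when they use a common resource, so adjacency can be determined from the two items alone. We fix such a graph $H$. A set of items is *stable* if no two of its members are adjacent.

**Lemma 1.** The following claims hold.

1. If $X_1,\dots,X_k$ are disjoint feasible sets and no edge of $H$ joins two of them, then their union is feasible.
2. Every stable set is feasible.
3. If $X$ is feasible and $X+e$ is not, then $e$ has a neighbor in $X$.

*Proof.* A circuit contained in $X_1\cup\dots\cup X_k$ is connected, so it lies in a single $X_j$. This is impossible because $X_j$ is feasible, and the first claim follows. The second claim is the special case in which each $X_j$ is a singleton. For the third claim, if $e$ has no neighbor in $X$, then the first claim applied to $X$ and $\{e\}$ shows that $X+e$ is feasible. ∎

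### 2.2 Mapping an Offer Rule to a Mechanism

An *offer rule* maps each report $R$ to a set $O(R)\subseteq R$, which need not be feasible.

- The rule is *separated* if no two items of $O(R)$ with different owners are adjacent.
- The rule is *monotone* if $O(R')\cap U_i\subseteq O(R)$ whenever $R'$ is an $i$-reduction of $R$.

The mechanism *induced* by an offer rule selects, for each agent $i$, a maximum-weight feasible subset of $O(R)\cap U_i$. Ties are broken in a fixed way.

**Lemma 2.** Let $M$ be induced by a separated, monotone offer rule $O$. Then $M(R)$ is feasible and $M$ is strategyproof. Moreover, $w(M(R))\ge w(X)$ for every feasible $X\subseteq O(R)$.

*Proof.* The sets selected for the individual agents are feasible, and no edge joins two of them. Their union is therefore feasible by Lemma 1.

Let $R'$ be an $i$-reduction of $R$. The set $M(R')\cap U_i$ is feasible, and by monotonicity it is contained in $O(R)\cap U_i$. Hence its weight is at most $w(M(R)\cap U_i)$.

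Finally, $X\cap U_i$ is a feasible subset of $O(R)\cap U_i$, so $w(X\cap U_i)\le w(M(R)\cap U_i)$. Summing over $i$ gives the last claim. ∎

## 3 The Leveled Offer Rule

We now define the offer rule behind our first main result. Section 3.1 shows that it is separated and monotone. Section 3.2 shows that each reported item lies near an offered item whose weight compensates for the distance. Section 3.3 bounds the number of items in a feasible set that lie near a given item.

### 3.1 Claims and Offers

Fix a real number $\gamma>1$ that does not depend on the report. The *level* of an item $e$ is $\ell(e)=\lfloor\log_\gamma w(e)\rfloor$. Thus
$$\gamma^{\ell(e)}\le w(e)<\gamma^{\ell(e)+1}.$$

**Algorithm 1** $\text{Offers}_\gamma(R)$

1. Set $C\leftarrow\emptyset$.
2. For $i=1,\dots,n$ in turn:
   - let $C_i$ be the set of items $e\in R_i$ that have no neighbor of level $\ell(e)$ in $C$;
   - set $C\leftarrow C\cup C_i$.
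3. Return the set of items $e\in C$ that have no neighbor $f\in R$ such that $\ell(f)>\ell(e)$ and the owner of $f$ differs from the owner of $e$.

We call the items of the final set $C$ *claimed*, and the returned items *offered*. The items of one agent are tested simultaneously, so an agent may claim two adjacent items. Also, the item $f$ in step 3 is only required to be reported. It need not be claimed or offered.

**Lemma 3.** Algorithm 1 defines a monotone offer rule.

*Proof.* Let $R'$ be an $i$-reduction of $R$, and let $e$ belong to $R'_i$. The sets $C_1,\dots,C_{i-1}$ are determined by the reports of agents $1,\dots,i-1$, so they are the same for $R$ and $R'$. Hence $e$ is claimed under $R$ if and only if it is claimed under $R'$.

The test applied to $e$ in step 3 involves only $e$ and the reported items of agents other than $i$. It therefore has the same result under both reports. Thus $e$ is offered under $R$ if and only if it is offered under $R'$. ∎

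**Lemma 4.** Algorithm 1 defines a separated offer rule.

*Proof.* Let $e\in R_i$ and $f\in R_j$ be adjacent, where $i<j$. We consider two cases.

*Case 1:* $\ell(e)=\ell(f)$. If $e$ is claimed, then it belongs to $C$ when agent $j$ is processed, so $f$ is not claimed.

*Case 2:* $\ell(e)\ne\ell(f)$. The item of lower level fails the test in step 3.

In either case, at most one of $e$ and $f$ is offered. ∎

### 3.2 Distance to an Offered Item

Fix a report $R$. Let $d(e,f)$ denote distance in the subgraph of $H$ induced by $R$.

**Lemma 5.** For each $e\in R$, there is an offered item $f$ such that $\ell(f)\ge\ell(e)$ and
$$d(e,f)\le 2(\ell(f)-\ell(e))+1.$$

*Proof.* We use downward induction on $\ell(e)$. By step 2, either $e$ is claimed or it has a claimed neighbor of the same level. So there is a claimed item $e'$ with $\ell(e')=\ell(e)$ and $d(e,e')\le1$.

If $e'$ is offered, we take $f=e'$. This is necessarily the case when $e$ has the highest level in $R$.

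Otherwise, $e'$ has a neighbor $e''\in R$ with $\ell(e'')\ge\ell(e)+1$. The induction hypothesis for $e''$ gives an offered item $f$ with $\ell(f)\ge\ell(e'')$ and
$$d(e,f)\le 2+2(\ell(f)-\ell(e''))+1\le 2(\ell(f)-\ell(e))+1. \qquad ∎$$

Let $G$ be the feasible set obtained by scanning the offered items in nonincreasing order of weight and keeping each item that preserves feasibility. We use $G$ only in the analysis.

**Lemma 6.** For each $e\in R$, there is an item $g\in G$ such that $\ell(g)\ge\ell(e)$ and
$$d(e,g)\le 2(\ell(g)-\ell(e))+2.$$

*Proof.* Let $f$ be as in Lemma 5. If $f\in G$, we take $g=f$. Otherwise, by the third claim of Lemma 1, $f$ has a neighbor $g$ among the items kept before $f$ was scanned. Then $\ell(g)\ge\ell(f)$ and $d(e,g)\le d(e,f)+1$, which gives the result. ∎

### 3.3 Growth of Balls

For $e\in R$ and an integer $r\ge1$, let
$$B(e,r)=\{f\in R: d(e,f)\le r\}.$$
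Let $\beta_r(R)$ be the largest cardinality of a feasible set contained in a single ball $B(e,r)$. We call $\beta_2(R)$ the *locality* of $R$. The next lemma uses the usual covering argument for doubling spaces to show that the locality controls all larger balls.

**Lemma 7.** If $\beta_2(R)\le\beta$, then $\beta_r(R)\le\beta^{r-1}$ for every $r\ge2$.

*Proof.* We first note that any ball of radius $2$ is covered by at most $\beta$ balls of radius $1$. Indeed, a maximal stable subset of the ball is feasible by Lemma 1, and so it has at most $\beta$ members. By maximality, the balls of radius $1$ around these members cover the original ball.

Next, suppose that $B(e,r)$ is covered by the balls $B(x,1)$ for $x\in D$. Every item of $B(e,r+1)$ is within distance $1$ of an item of $B(e,r)$. Hence $B(e,r+1)$ is covered by the balls $B(x,2)$ for $x\in D$, and therefore by at most $\beta|D|$ balls of radius $1$. By induction, $B(e,r)$ is covered by at most $\beta^{r-1}$ balls of radius $1$ for each $r\ge1$.

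For $r\ge2$, it follows that $B(e,r)$ is covered by at most $\beta^{r-2}$ balls of radius $2$. A feasible set has at most $\beta$ items in each of them. ∎

## 4 Packing with Bounded Locality

In this section we combine the preceding lemmas to obtain a mechanism for an arbitrary independence system. We then bound its ratio for several standard packing problems.

### 4.1 Algorithm

Algorithm 2 is the mechanism induced by the leveled offer rule. Lemma 8 bounds its ratio in terms of the growth of balls, and Theorem 1 expresses this bound in terms of the locality.

**Algorithm 2**

1. Compute $O=\text{Offers}_\gamma(R)$.
2. For each agent $i$, compute a maximum-weight feasible subset $S_i$ of $O\cap U_i$.
3. Output $S=S_1\cup\dots\cup S_n$.

**Lemma 8.** The output $S$ of Algorithm 2 satisfies
$$\mathit{opt}(R)\ \le\ w(S)\cdot(\gamma-1)\sum_{s\ge0}\beta_{2s+2}(R)\,\gamma^{-s}.$$

*Proof.* Let $X$ be a maximum-weight feasible subset of $R$. Assign each $e\in X$ to an item of $G$ given by Lemma 6.

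Fix $g\in G$, and let $X_g$ be the set of items assigned to $g$. For $e\in X_g$, put $t(e)=\ell(g)-\ell(e)\ge0$. Then
$$w(e)<\gamma^{\ell(g)-t(e)+1}\le w(g)\,\gamma^{1-t(e)}=w(g)(\gamma-1)\sum_{s\ge t(e)}\gamma^{-s}.$$

For each $s\ge0$, the items $e\in X_g$ with $t(e)\le s$ form a feasible subset of $B(g,2s+2)$. There are therefore at most $\beta_{2s+2}(R)$ of them. Summing over $e\in X_g$ and exchanging the order of summation gives
$$w(X_g)\le w(g)(\gamma-1)\sum_{s\ge0}\beta_{2s+2}(R)\,\gamma^{-s}.$$

We now sum over $g\in G$. Since $G$ is a feasible set of offered items, Lemmas 2, 3, and 4 imply that $w(G)\le w(S)$. ∎

**Theorem 1.** Let $\beta\ge1$ and $\gamma=2\beta^2$. Algorithm 2 is a deterministic strategyproof mechanism, and it has ratio at most $4\beta^3$ on every report of locality at most $\beta$.

*Proof.* Feasibility and strategyproofness follow from Lemmas 2, 3, and 4. By Lemma 7, we have $\beta_{2s+2}(R)\le\beta^{2s+1}$. The factor in Lemma 8 is thus at most
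$$(2\beta^2-1)\,\beta\sum_{s\ge0}2^{-s}<4\beta^3. \qquad ∎$$

Strategyproofness holds on all reports, including those whose locality exceeds $\beta$. Apart from polynomial overhead, the algorithm solves one instance of the underlying packing problem for each agent.

### 4.2 Applications

In each of the following problems, the items may be divided among the agents arbitrarily.

**Matchings and $b$-matchings.** The items are the edges of a multigraph in which each vertex has at most $\Delta$ distinct neighbors. Each vertex has an integer capacity between $1$ and $b$. Two items are adjacent in $H$ if they share an endpoint, so every circuit is a clique of $H$.

Every item within distance $2$ of an edge $uv$ has an endpoint that is a neighbor of $u$ or of $v$ in the multigraph. There are at most $2\Delta$ such vertices, so the locality is at most $2b\Delta$. Theorem 1 gives ratio $32b^3\Delta^3$. The mechanism runs in polynomial time, since step 2 is a maximum-weight $b$-matching computation.

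**Set packing.** The items are nonempty sets of size at most $k$, each ground element lies in at most $\Delta$ items, and intersecting items are adjacent. At most $k\Delta$ items intersect a given item $e$, and their union has at most $k^2\Delta$ elements. Every item of $B(e,2)$ contains one of these elements. The locality is therefore at most $k^2\Delta$, and the ratio is at most $4k^6\Delta^3$.

**Sparse packing programs.** Feasibility is defined by linear inequalities with nonnegative coefficients. Each item appears in at most $k$ inequalities, and each inequality involves at most $\Delta$ items. Two items are adjacent if they appear in a common inequality. A circuit violates some inequality, and by minimality all of its items appear in that inequality, so it is a clique. A ball of radius $2$ has at most $k^2\Delta^2$ items, and the ratio is at most $4k^6\Delta^6$.

**Unit disks.** The items are disks of diameter $1$, intersecting disks are adjacent, and a set is feasible if its disks are pairwise disjoint. The disks of $B(e,r)$ lie in a disk of radius $r+\frac12$. Comparing areas gives $\beta_r(R)\le(2r+1)^2$. With $\gamma=4$, Lemma 8 gives ratio
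$$3\sum_{s\ge0}(4s+5)^2\,4^{-s}=\frac{1700}{9}<189.$$

For the last three problems, step 2 is NP-hard in general, and we make no claim of polynomial running time.

## 5 Unit Interval Scheduling

In *unit interval scheduling*, each item $e$ is an interval $[a(e),a(e)+1)$, and a set is feasible if its intervals are pairwise disjoint. Two items are adjacent if they overlap.

The left endpoints of the items in $B(e,r)$ lie in an open interval of length $2r$, so $\beta_r(R)\le2r$. Lemma 8 with $\gamma=2$ therefore gives ratio $16$. In this section we use the positions of the intervals to reduce the ratio to $9$.

The *cell* of an item $e$ is $z(e)=\lceil a(e)\rceil$, which is the unique integer in its interval. Two items in the same cell overlap, and the cells of two overlapping items differ by at most $1$.

The *rank* $\rho(e)$ is the largest integer $m$ such that $m\equiv z(e)\pmod2$ and $2^m\le w(e)$. Thus
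$$2^{\rho(e)}\le w(e)<2^{\rho(e)+2}.$$
Items in consecutive cells always have different ranks.

### 5.1 Algorithm

We order the items by decreasing rank, then by decreasing weight, and then by increasing index of the owner. This comparison is strict for any two items with different owners, and it depends only on those two items. Remaining ties are broken arbitrarily.

**Algorithm 3**

1. Let $O$ be the set of items $e\in R$ such that no reported item of another agent both overlaps $e$ and precedes $e$.
2. For each agent $i$, compute a maximum-weight set $S_i$ of pairwise disjoint items in $O\cap U_i$.
3. Output $S=S_1\cup\dots\cup S_n$.

**Lemma 9.** Step 1 of Algorithm 3 defines a separated, monotone offer rule.

*Proof.* Of two overlapping items with different owners, the later one is not offered. Hence the rule is separated. The test applied to an item involves only that item and the reports of the other agents. Hence the rule is monotone. ∎

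Call a cell *occupied* if it contains a reported item. For an occupied cell $z$, let $\mathit{top}(z)$ be its first reported item in our order, and let $\rho(z)$ be the rank of that item. Within a cell, rank is a nondecreasing function of weight, so $\mathit{top}(z)$ is a heaviest reported item of the cell.

An occupied cell $p$ is a *peak* if $\rho(p)>\rho(z)$ for each occupied cell $z\in\{p-1,p+1\}$. Let $P$ be the set of peaks.

**Lemma 10.** The items $\mathit{top}(p)$ for $p\in P$ are offered and pairwise disjoint.

*Proof.* Let $p$ be a peak. Any other reported item that overlaps $\mathit{top}(p)$ lies in one of the cells $p-1$, $p$, and $p+1$. If it lies in cell $p$, it follows $\mathit{top}(p)$ by definition. Otherwise it has smaller rank, and again it follows $\mathit{top}(p)$. Thus $\mathit{top}(p)$ is offered.

Two consecutive cells cannot both be peaks, so the top items of distinct peaks do not overlap. ∎

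**Lemma 11.** For each occupied cell $z$, there is a peak $p$ such that $\rho(z)\le\rho(p)-|z-p|$.

*Proof.* Consecutive occupied cells have different ranks. An occupied cell that is not a peak therefore has an occupied neighbor whose rank is larger by at least $1$.

Starting from $z$, move to such a neighbor for as long as one exists. The rank increases at each move, so the walk ends at a peak $p$. It makes at least $|z-p|$ moves. ∎

**Theorem 2.** Algorithm 3 is a deterministic, polynomial-time, strategyproof mechanism for unit interval scheduling, and it has ratio at most $9$.

*Proof.* Feasibility and strategyproofness follow from Lemmas 2 and 9. Step 2 can be carried out by the standard dynamic program for weighted interval scheduling.

A feasible set has at most one item in each cell, so
$$\mathit{opt}(R)\le\sum_z w(\mathit{top}(z)),$$
where the sum ranges over the occupied cells. Assign each occupied cell to a peak given by Lemma 11, with each peak assigned to itself. If $z\ne p$ is assigned to $p$, then
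$$w(\mathit{top}(z))<2^{\rho(z)+2}\le 2^{\rho(p)+2-|z-p|}\le 4\cdot2^{-|z-p|}\,w(\mathit{top}(p)).$$

There are two cells at each positive distance from $p$. The top items of the cells assigned to $p$ therefore have total weight at most
$$\Bigl(1+2\cdot4\sum_{j\ge1}2^{-j}\Bigr)w(\mathit{top}(p))=9\,w(\mathit{top}(p)).$$

By Lemmas 2 and 10, we have $\sum_{p\in P}w(\mathit{top}(p))\le w(S)$. Hence $\mathit{opt}(R)\le9\,w(S)$. ∎

### 5.2 Further Discussion

The lower bound argument of Dughmi and Ghosh [4] carries over to unit intervals. Let agents $1$ and $2$ report $[0,1)$ and $[0.6,1.6)$, respectively, each with weight $1+\varepsilon$. A mechanism with finite ratio selects one of them, and by symmetry we may assume that it selects the first.

Now let agent $1$ also report $[-0.6,0.4)$ with weight $1$. Strategyproofness forces the mechanism to keep $[0,1)$, which overlaps both of the other intervals. The output has weight $1+\varepsilon$, while the optimum is $2+\varepsilon$. Together with Theorem 2, this shows that the best deterministic ratio for unit interval scheduling lies between $2$ and $9$.

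For matchings, our ratio grows polynomially with the degree. The next lemma shows that this is unavoidable for mechanisms induced by offer rules.

**Lemma 12.** Every mechanism induced by a separated, monotone offer rule has ratio at least $\frac12(1-1/e)\sqrt\Delta$ on unit-weight bipartite matching instances of maximum degree at most $\Delta$.

*Proof.* Take $\Delta$ agents and a set $V$ of $\Delta$ vertices. Agent $j$ has a private vertex $u_j$ and owns the edges $u_jv$ for all $v\in V$. Let $q=\Delta^{-1/2}$.

Independently, each agent $j$ draws a uniformly random vertex $v_j\in V$. With probability $q$ it reports all of its edges, and otherwise it reports only $u_jv_j$. The optimum is at least the number of distinct vertices drawn, so its expectation is at least $(1-1/e)\Delta$.

Let $\pi_j(v)$ be the probability, over the reports of the other agents, that $u_jv$ is offered when it is the only edge reported by $j$. By monotonicity, this edge is offered with probability at least $\pi_j(v)$ when $j$ reports all of its edges. Any two edges at $v$ form a circuit and have different owners, so at most one of them is offered. Consequently,
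$$\sum_j q\,\pi_j(v)\le1\qquad\text{for every }v\in V.$$

Each agent has at most one edge selected. Counting separately the agents that report all of their edges and those that report one, we find that the expected size of the output is at most
$$q\Delta+\frac1\Delta\sum_{v\in V}\sum_j\pi_j(v)\le q\Delta+\frac1q=2\sqrt\Delta.$$
Comparing the two expectations proves the lemma. ∎

Lemma 12 does not apply to arbitrary mechanisms. On these unit-weight instances, letting the agents choose in a fixed order is strategyproof and has ratio $2$. It remains open whether a deterministic strategyproof mechanism achieves a constant ratio for weighted matchings of unbounded degree.

## Appendix A: Discussion of the Greedy Approach

A simpler use of levels is to run the greedy algorithm, scanning the items by decreasing level, then by increasing index of the owner, and then by decreasing weight. One might expect a large base $\gamma$ to make this strategyproof, since a heavy item would then outweigh any light item that it causes its owner to lose. The following example shows that no base suffices.

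Fix $\gamma>1$ and $0<\varepsilon<\min\{1,\gamma-1\}$. Consider the five unit intervals below. Their interference graph is the path $f',f,h,h',e$.

| Item | Left endpoint | Owner | Weight | Level |
|---|---|---|---|---|
| $f'$ | $0$ | 2 | $\gamma$ | 1 |
| $f$ | $0.6$ | 2 | $\gamma+\varepsilon$ | 1 |
| $h$ | $1.2$ | 1 | $1+\varepsilon$ | 0 |
| $h'$ | $1.8$ | 1 | $1$ | 0 |
| $e$ | $2.4$ | 2 | $1$ | 0 |

When all five items are reported, the greedy algorithm selects $f$ and $h'$, and agent $2$ has utility $\gamma+\varepsilon$. When agent $2$ withholds $f$, the algorithm selects $f'$, $h$, and $e$, and agent $2$ has utility $\gamma+1$. Thus agent $2$ gains by withholding $f$.

Algorithm 2 prevents this manipulation. Agent $1$ claims both $h$ and $h'$, regardless of which one it eventually receives. The item $e$ is therefore never offered, and agent $2$ does best to report $f$.
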